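\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{kor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Cp}{\mathbb{C}^+}
\newcommand{\Sph}{\mathbb{S}^{n-1}}
\newcommand{\dTV}{d_{\mathrm{TV}}}

\begin{document}

\title[Weighted sums of free random variables]{Weighted sums of free random variables:\\ a short proof of Neufeld's estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Neufeld proved that, for most weight vectors on the unit sphere, a weighted sum of $n$ free identically distributed variables with finite fourth moment is within $O(n^{-1/2})$ of the semicircle law in the Kolmogorov distance. We give a short proof, valid for all $n$ and with an explicit constant. The Cauchy--Schwarz inequality bounds the Cauchy transform of the sum by $1+O(n^{-1})$ on the whole upper half-plane, and this bound alone forces a standardized distribution to be close to the semicircle law. No truncation, root analysis, continuity argument or smoothing inequality is needed. Under a finite sixth moment, one further argument gives the Klartag--Sodin rate $n^{-1}$ in total variation.
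\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Weighted sums}
Let $X_1,X_2,\dots$ be free self-adjoint random variables with a common distribution $\mu$ of mean zero and variance one. For a point $\theta$ of the unit sphere $\Sph\subset\R^n$, let $\mu_\theta$ be the distribution of
\[
S_\theta:=\theta_1X_1+\dots+\theta_nX_n .
\]
We compare $\mu_\theta$ with the standard semicircle law $\omega$ in the Kolmogorov distance
\[
\Delta(\mu_\theta,\omega):=\sup_{x\in\R}\big|\mu_\theta((-\infty,x])-\omega((-\infty,x])\big|.
\]
The vector $\theta$ is drawn from the uniform probability measure $\sigma_{n-1}$ on $\Sph$, and $\E_\theta$ is the corresponding expectation. We write $m_k(\cdot)$ for the $k$-th moment of a measure.

The question originates with Klartag and Sodin \cite{KS}. They found that, for independent summands with finite fourth moment, random weights improve the Berry--Esseen rate from $n^{-1/2}$ to $n^{-1}$. For free summands, the general bound of Chistyakov and G\"otze \cite[Theorem 2.6]{CG08} gives the order $n^{-1/4}$ for typical $\theta$. Neufeld \cite[Theorem 1.1, Corollary 1.2]{N24} improved this to $n^{-1/2}$. Our purpose is to give a simple proof of her theorem, in the following explicit form.

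\begin{theorem}\label{main}
Assume that $m_4(\mu)<\infty$. For every $n\ge1$ and every $\rho\in(0,1)$ there is a set $\mathcal F\subset\Sph$ with $\sigma_{n-1}(\mathcal F)\ge1-\rho$ such that
\[
\Delta(\mu_\theta,\omega)\le 6\sqrt{\frac{m_4(\mu)}{\rho\,n}},\qquad\theta\in\mathcal F .
\]
\end{theorem}

The proof also gives the bound on average.

\begin{kor}\label{average}
If $m_4(\mu)<\infty$, then $\E_\theta\,\Delta(\mu_\theta,\omega)\le6\sqrt{m_4(\mu)/n}$ for every $n\ge1$.
\end{kor}

We know of two earlier routes to this rate. The proof in \cite{N24} takes the bound of \cite{CG08} as an a priori estimate, derives a cubic and a quadratic equation for a subordination function, identifies the relevant roots, and applies Bai's smoothing inequality \cite{Bai,GT}; see \cite{N25} for a further development of that method. More recently, Maejima and Sakuma \cite{MS} bounded the Kolmogorov distance in the free central limit theorem by a constant times the third Lyapunov fraction. Their theorem implies Neufeld's, and needs only three moments. They truncate the summands, continue the $R$-transforms to a common disk by Rouch\'e's theorem, extend a perturbed semicircle equation towards the real axis by a continuity argument, select its correct root, and again finish with Bai's inequality.

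Our proof does not solve any equation. It rests on an extremal property: $\omega$ is the only distribution of mean zero and variance one whose Cauchy transform is bounded by $1$ in modulus. The property is stable, in the sense that a bound $1+O(\delta)$ forces the Kolmogorov distance to be $O(\sqrt\delta)$. It is therefore enough to prove a one-sided inequality for the Cauchy transform of $\mu_\theta$. That inequality follows from Cauchy--Schwarz at each point of the upper half-plane separately, however close to the real axis. From free probability we use only subordination and the additivity of means and variances.

Under a finite sixth moment, Neufeld \cite[Theorem 1.3]{N24} also obtained the rate $n^{-1}$ for a pseudometric which tests only subintervals of $[-2+\varepsilon,2-\varepsilon]$. As a supplement, we show that the identities behind Theorem \ref{main} give this rate for all Borel sets. Put $\dTV(\nu,\omega):=\sup_A|\nu(A)-\omega(A)|$, where $A$ runs over the Borel subsets of $\R$.

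\begin{theorem}\label{tv}
Assume that $m_6(\mu)<\infty$. For every $n\ge1$ and every $\rho\in(0,1)$ there is a set $\mathcal F\subset\Sph$ with $\sigma_{n-1}(\mathcal F)\ge1-\rho$ such that
\[
\Delta(\mu_\theta,\omega)\le\dTV(\mu_\theta,\omega)\le\frac{1120\sqrt{m_6(\mu)}}{\rho\,n},\qquad\theta\in\mathcal F .
\]
\end{theorem}

To our knowledge this is new, even for the Kolmogorov distance.

\subsection{Berry--Esseen type estimates in the free central limit theorem}
Both theorems come from deterministic estimates which do not require identical distributions. Let $\mu_1,\dots,\mu_n$ be probability measures on $\R$ with mean zero, finite fourth moments, and standard deviations $s_j\ge0$ satisfying $\sum_j s_j^2=1$. Set
\begin{equation}\label{notation}
\nu:=\mu_1\boxplus\dots\boxplus\mu_n,\qquad
\kappa:=\sum_{j=1}^n m_3(\mu_j),\qquad
L_k:=\sum_{j=1}^n m_k(\mu_j)\quad(k=4,6).
\end{equation}

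\begin{theorem}\label{general}
In this setting the following hold.
\begin{enumerate}
\item[(a)] $\Delta(\nu,\omega)\le\sqrt{2\delta}$, where $\delta:=2|\kappa|+3L_4$.
\item[(b)] If $L_6<\infty$, then $\dTV(\nu,\omega)\le140\lambda$, where $\lambda:=|\kappa|+\sqrt{L_6}$.
\end{enumerate}
\end{theorem}

The third moments enter $\kappa$ with their signs, so that $\kappa$ is of order $n^{-1}$ for random weights. Up to the constant, part (a) also follows from \cite{MS}; our contribution there is the proof. If $\mu_j$ is supported in $[-T_j,T_j]$, then $\lambda\le2\sum_jT_j^3$, so part (b) contains \cite[Theorem 1.7]{N24}. Total variation bounds for bounded summands were studied by D\'iaz and Jaramillo \cite{DJ} using Stein's method.

\subsection*{Organization}
Section \ref{sec:prelim} lists the standard facts we use. Section \ref{sec:main} proves Theorem \ref{main} and Corollary \ref{average}, and with them Theorem \ref{general}(a). Section \ref{sec:tv}, on which these proofs do not depend, treats Theorems \ref{tv} and \ref{general}(b).

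\section{Preliminaries}\label{sec:prelim}

\subsection{Basics of free probability theory}
A general reference is \cite[Chapter 3]{MiSp}. For a probability measure $\nu$ on $\R$ and $z$ in the upper half-plane $\Cp$, put
\[
G_\nu(z):=\int_\R\frac{\nu(dt)}{z-t},\qquad F_\nu(z):=\frac1{G_\nu(z)} .
\]
Then $\Im G_\nu(z)<0$, $|G_\nu(z)|\le1/\Im z$ and $\Im F_\nu(z)\ge\Im z$. If $\nu$ has mean zero and variance one, dominated convergence gives
\begin{equation}\label{infinity}
zG_\nu(z)\to1,\qquad z\big(z-F_\nu(z)\big)=F_\nu(z)\int_\R\frac{t^2\,\nu(dt)}{z-t}\to1
\qquad(z=iy,\ y\to\infty).
\end{equation}
For real $a\ne0$, the integral $\int_0^\infty a(a^2+y^2)^{-1}dy$ equals $\pm\pi/2$ according to the sign of $a$. By Fubini's theorem, whenever $x$ is not an atom of $\nu$,
\begin{equation}\label{inversion}
\nu((-\infty,x])=\frac12+\frac1\pi\int_0^\infty\Re G_\nu(x+iy)\,dy .
\end{equation}

The semicircle law has $F_\omega(z)=\frac12(z+\sqrt{z^2-4})$, with the square root taken in $\Cp$. It satisfies $|G_\omega|\le1$ and $F_\omega(z)+G_\omega(z)=z$. Hence
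\begin{equation}\label{factor}
w^2-zw+1=\big(w-F_\omega(z)\big)\big(w-G_\omega(z)\big),\qquad w\in\mathbb C .
\end{equation}

The distribution of a sum of free self-adjoint variables is the free additive convolution $\boxplus$ of their distributions \cite{BV}. Means and variances add under $\boxplus$ \cite{Maa}. Subordination goes back to Voiculescu and Biane. We use it in the form of \cite[Theorem 2.1, Corollary 2.2]{CG11}; see also \cite{BB}.

\begin{theorem}\label{subordination}
Let $\mu_1,\dots,\mu_n$ be probability measures on $\R$, and let $\nu$ be their free additive convolution. There are holomorphic maps $Z_1,\dots,Z_n:\Cp\to\Cp$ with $\Im Z_j(z)\ge\Im z$ such that
\[
F_{\mu_j}(Z_j(z))=F_\nu(z)\quad(1\le j\le n),\qquad
\sum_{j=1}^n\big(Z_j(z)-F_\nu(z)\big)=z-F_\nu(z).
\]
\end{theorem}

We also need a textbook consequence of Nevanlinna's representation.

\begin{lem}\label{nevanlinna}
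Let $H$ be holomorphic on $\Cp$ with $\Im H\ge0$, and suppose that $iy\,(iy-H(iy))\to\delta\in[0,\infty)$ as $y\to\infty$. Then $|H(z)-z|\le\delta/\Im z$ on $\Cp$.
\end{lem}

\begin{proof}
The representation reads $H(z)=\alpha+\beta z+\int\big(\frac1{t-z}-\frac t{1+t^2}\big)\tau(dt)$, where $\alpha\in\R$, $\tau$ is a positive measure, and $\beta=\lim H(iy)/(iy)=1$. The real part of $iy\,(iy-H(iy))$ is $\int y^2(t^2+y^2)^{-1}\tau(dt)$, so $\tau(\R)=\delta$. Thus $H(z)-z-\int(t-z)^{-1}\tau(dt)$ is constant. It tends to zero along the imaginary axis, so it vanishes.
\end{proof}

\subsection{Moments on the sphere}
The classical formulas $\E_\theta\theta_1^4=\frac{3}{n(n+2)}$ and $\E_\theta\theta_1^6=\frac{15}{n(n+2)(n+4)}$, together with $\E_\theta\theta_j^3\theta_k^3=0$ for $j\ne k$, give
\begin{equation}\label{sphere}
\E_\theta\sum_{j=1}^n\theta_j^4\le\frac3n,\qquad
\E_\theta\Big|\sum_{j=1}^n\theta_j^3\Big|\le\Big(\E_\theta\sum_{j=1}^n\theta_j^6\Big)^{1/2}\le\frac4n .
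\end{equation}

\section{\texorpdfstring{The rate in the Kolmogorov distance: Proofs of Theorem \ref{main} and Corollary \ref{average}}{The rate in the Kolmogorov distance}}\label{sec:main}

\subsection{\texorpdfstring{Proof of Theorem \ref{main}}{Proof of Theorem 1.1}}
Step 1 reduces the theorem to Theorem \ref{general}(a). Steps 2 and 3 show that $|F_\nu|^2\ge1-\delta$ on $\Cp$. Step 4 turns this into a bound on $\Delta(\nu,\omega)$.

\subsubsection*{Step 1: Construction of $\mathcal F$}
Let $\mu_j$ be the distribution of $\theta_jX_j$. Then $\nu=\mu_\theta$, and the number $\delta$ of Theorem \ref{general}(a) is
\[
\delta_\theta:=2\Big|m_3(\mu)\sum_{j=1}^n\theta_j^3\Big|+3m_4(\mu)\sum_{j=1}^n\theta_j^4 .
\]
Since $\mu$ has variance one, $|m_3(\mu)|\le m_4(\mu)^{1/2}\le m_4(\mu)$. So \eqref{sphere} gives
\begin{equation}\label{mean delta}
\E_\theta\delta_\theta\le17m_4(\mu)/n .
\end{equation}
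By Markov's inequality, $\mathcal F:=\{\theta:\delta_\theta\le17m_4(\mu)/(\rho n)\}$ has measure at least $1-\rho$. On this set $\sqrt{2\delta_\theta}\le6\sqrt{m_4(\mu)/(\rho n)}$. It remains to prove $\Delta(\nu,\omega)\le\sqrt{2\delta}$ in the general setting of \eqref{notation}.

\subsubsection*{Step 2: Moment identities from subordination}
Fix $z\in\Cp$, and write $F$, $G$, $Z_j$ for $F_\nu(z)$, $G_\nu(z)$, $Z_j(z)$. Let $\xi_j$ be an ordinary real random variable with distribution $\mu_j$, and define
\[
u_j:=\frac{F}{Z_j-\xi_j},\qquad r_j:=Z_j-F,\qquad b_j:=\E|u_j-1|^2 .
\]
The random variable $u_j$ is bounded, and $\E u_j=FG_{\mu_j}(Z_j)=1$ by Theorem \ref{subordination}. Hence
\begin{equation}\label{b}
1+b_j=\E|u_j|^2=|F|^2\,\frac{-\Im G_{\mu_j}(Z_j)}{\Im Z_j}=\frac{\Im F}{\Im Z_j}.
\end{equation}
Theorem \ref{subordination} also says that $\sum_jr_j=z-F$. Therefore
\begin{equation}\label{budget}
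\sum_{j=1}^n\frac{b_j}{1+b_j}=\sum_{j=1}^n\frac{-\Im r_j}{\Im F}=1-\frac{\Im z}{\Im F}\le1 .
\end{equation}
From $\xi_ju_j=Z_ju_j-F$ and $\E\xi_j=0$ we get
\begin{equation}\label{moments}
\E[\xi_ju_j]=r_j,\qquad\E[\xi_j^2u_j]=Z_jr_j .
\end{equation}
In particular, by the Cauchy--Schwarz inequality,
\begin{equation}\label{r}
|r_j|=\big|\E[\xi_j(u_j-1)]\big|\le s_j\sqrt{b_j}.
\end{equation}

\subsubsection*{Step 3: Lower bound for $|F|$}
Put $P_j:=\xi_j^2-F\xi_j-s_j^2$. This variable has mean zero, and
\[
\E|P_j|^2=s_j^2|F|^2-2m_3(\mu_j)\Re F+m_4(\mu_j)-s_j^4 .
\]
By \eqref{moments}, $\E[P_j(u_j-1)]=Z_jr_j-Fr_j-s_j^2=r_j^2-s_j^2$. Using \eqref{r}, and Cauchy--Schwarz once more, we obtain
\[
s_j^4(1-2b_j)\le s_j^4-2s_j^2|r_j|^2\le|r_j^2-s_j^2|^2\le b_j\,\E|P_j|^2 .
\]
Adding $3b_js_j^4$ and dividing by $1+b_j$ gives
\[
s_j^4\le\frac{b_j}{1+b_j}\,\big(\E|P_j|^2+3s_j^4\big).
\]
Both factors on the right are non-negative. The inequality of arithmetic and geometric means and $s_j^4\le m_4(\mu_j)$ now yield
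\[
2s_j^2\le\frac{b_j}{1+b_j}+s_j^2|F|^2-2m_3(\mu_j)\Re F+3m_4(\mu_j).
\]
We sum over $j$ and use \eqref{budget} to find $2\le1+|F|^2-2\kappa\Re F+3L_4$. If $|F|\le1$, this implies $|F|^2\ge1-2|\kappa|-3L_4$. If $|F|>1$, the same conclusion is trivial. Thus
\begin{equation}\label{lower}
|F_\nu(z)|^2\ge1-\delta\qquad\text{for all }z\in\Cp .
\end{equation}

\subsubsection*{Step 4: Final conclusion}
From here on we use only \eqref{lower} and the fact that $\nu$ has mean zero and variance one. We may assume $\delta\le\frac12$, because $\Delta(\nu,\omega)\le1$. Consider the holomorphic function $H:=F+(1-\delta)G$ on $\Cp$. By \eqref{lower},
\[
\Im H=\Big(1-\frac{1-\delta}{|F|^2}\Big)\Im F\ge0 ,
\]
and by \eqref{infinity}, $iy\,(iy-H(iy))\to1-(1-\delta)=\delta$. So Lemma \ref{nevanlinna} applies, and for $z=x+iy\in\Cp$ we have
\[
|F+G-z|\le|H-z|+\delta|G|\le\frac{2\delta}y .
\]
Take $w=F$ in \eqref{factor} and multiply by $GG_\omega$. This gives
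\[
G_\omega\,(F+G-z)=(G_\omega-G)(F-G_\omega).
\]
Since $|G_\omega|\le1$ and $|F-G_\omega|\ge\Im F\ge y$, it follows that $|G-G_\omega|\le2\delta/y^2$. By \eqref{lower} we also have $|G-G_\omega|\le\sqrt2+1$. If $x$ is not an atom of $\nu$, formula \eqref{inversion} therefore yields
\begin{align*}
\big|\nu((-\infty,x])-\omega((-\infty,x])\big|
&\le\frac1\pi\int_0^{\sqrt\delta}(\sqrt2+1)\,dy+\frac1\pi\int_{\sqrt\delta}^\infty\frac{2\delta}{y^2}\,dy\\
&=\frac{3+\sqrt2}{\pi}\sqrt\delta\le\sqrt{2\delta}.
\end{align*}
By right-continuity the bound holds for every $x$. This proves Theorem \ref{general}(a), and hence Theorem \ref{main}. \qed

\begin{rem}
\leavevmode
\begin{enumerate}
\item[(a)] With $\delta=0$, Step 4 gives $G=G_\omega$. This is the extremal property mentioned in the introduction.
\item[(b)] We do not reprove the theorem of \cite{MS}. For equal weights and $m_3(\mu)\neq0$, Theorem \ref{general}(a) gives only the order $n^{-1/4}$. For random weights, the cancellation in $\sum_j\theta_j^3$ pays for the square root lost in Step 4.
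\item[(c)] Several ingredients have precedents. Subordination was brought to the free Berry--Esseen problem in \cite{CG08}. A Cauchy--Schwarz estimate close to \eqref{r} appears in \cite[Section 3.1.2]{N24}. For $n=2$, inequality \eqref{budget} reads $b_1b_2\le1$ and is familiar from the regularity theory of free convolutions; see for instance \cite{BES}. The bound \eqref{lower} resembles Biane's bound $|G|\le t^{-1/2}$ for a free convolution with a semicircle law of variance $t$ \cite{Bia}. The sign of $\Im(w+1/w)$ is used in \cite[Lemma 5.1]{MS} to pass from a perturbed semicircle equation to a bound on $|G|$, whereas Step 4 goes in the opposite direction. Comparison through \eqref{factor} and integration along vertical lines are standard in random matrix theory; compare \cite{Bai,GT}.
\end{enumerate}
\end{rem}

\subsection{\texorpdfstring{Proof of Corollary \ref{average}}{Proof of Corollary 1.2}}
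The bound $\Delta(\mu_\theta,\omega)\le\sqrt{2\delta_\theta}$ holds for every $\theta\in\Sph$. By Jensen's inequality and \eqref{mean delta}, $\E_\theta\Delta(\mu_\theta,\omega)\le\sqrt{34m_4(\mu)/n}$. \qed

\section{\texorpdfstring{The rate in total variation: Proof of Theorem \ref{tv}}{The rate in total variation}}\label{sec:tv}

We keep the notation of Section \ref{sec:main}. After the reduction to Theorem \ref{general}(b), we compare $F$ with $F_\omega$ at points where all $b_j$ are at most $1$. We then show that this condition holds above most of $(-2,2)$, and conclude by Stieltjes inversion.

\subsubsection*{Step 1: Construction of $\mathcal F$}
For $\nu=\mu_\theta$, the number $\lambda$ of Theorem \ref{general}(b) is
\[
\lambda_\theta:=\Big|m_3(\mu)\sum_{j=1}^n\theta_j^3\Big|+\Big(m_6(\mu)\sum_{j=1}^n\theta_j^6\Big)^{1/2}.
\]
By \eqref{sphere}, $\E_\theta\lambda_\theta\le8\sqrt{m_6(\mu)}/n$. Hence $\mathcal F:=\{\theta:\lambda_\theta\le8\sqrt{m_6(\mu)}/(\rho n)\}$ has measure at least $1-\rho$, and it suffices to prove Theorem \ref{general}(b).

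In doing so we may assume $\lambda<1/64$, since otherwise $140\lambda>1$. We have $L_4\le\sum_js_j\sqrt{m_6(\mu_j)}\le\sqrt{L_6}$, so $\delta\le3\lambda$. Together with \eqref{lower} and $s_j^6\le L_6$, this gives
\begin{equation}\label{apriori}
L_4\le\lambda,\qquad s_j\le\lambda^{1/3}\le\tfrac14,\qquad|F|\ge\tfrac34\ \text{ on }\Cp .
\end{equation}

\subsubsection*{Step 2: A quadratic equation for $F$}
Call $z\in\Cp$ \emph{good} if $\max_jb_j(z)\le1$, and let $z$ be good. Then $\sum_jb_j\le2$ by \eqref{budget}. By \eqref{r} and \eqref{apriori}, $|r_j|\le\frac14$ and $|Z_j|\ge\frac12$. The second identity in \eqref{moments} then shows that
\[
|r_j|^2\le4\big|\E[\xi_j^2u_j]\big|^2\le4m_4(\mu_j)(1+b_j)\le8m_4(\mu_j).
\]
The recursion behind \eqref{moments} continues with $\E[\xi_j^3u_j]=Z_j^2r_j-s_j^2F$. Substituting $Z_j=F+r_j$, we get
\[
F^2r_j-s_j^2F=m_3(\mu_j)+\E[\xi_j^3(u_j-1)]-r_j^2(2F+r_j).
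\]
The left-hand sides add up to $-F(F^2-zF+1)$. On the right,
\[
\sum_j\big|\E[\xi_j^3(u_j-1)]\big|\le\sum_j\sqrt{m_6(\mu_j)b_j}\le\sqrt{2L_6}.
\]
Dividing by $|F|$ and using \eqref{apriori}, we conclude that
\[
|F^2-zF+1|\le\tfrac43\big(|\kappa|+\sqrt{2L_6}\big)+\tfrac73\cdot8L_4\le21\lambda .
\]

Now let $z=x+iy$ with $|x|<2$, and put $h(x):=\frac12\sqrt{4-x^2}$, so that $h/\pi$ is the density of $\omega$. Since $(\Im\sqrt{z^2-4})^2\ge-\Re(z^2-4)\ge4-x^2$, we have
\[
|F-G_\omega|\ge y-\Im G_\omega=\Im F_\omega\ge h(x).
\]
Hence \eqref{factor} gives
\begin{equation}\label{close}
|F-F_\omega|\le\frac{21\lambda}{h(x)}\qquad\text{if $z=x+iy$ is good and $|x|<2$.}
\end{equation}

\subsubsection*{Step 3: Locating good points}
Let $I:=\{x\in(-2,2):h(x)>4\lambda^{1/3}\}$ and fix $x\in I$. We claim that $x+iy$ is good for all $y>0$. At every point of $\Cp$, \eqref{b} and \eqref{r} give $b_j\Im Z_j=-\Im r_j\le s_j\sqrt{b_j}$, and so
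\begin{equation}\label{b small}
\sqrt{b_j}\le\lambda^{1/3}/\Im Z_j .
\end{equation}
As $\Im Z_j\ge y$, it follows that $\max_jb_j(x+i)<1$. If $x+iy$ is good, then \eqref{b} and \eqref{close} yield
\[
2\,\Im Z_j\ge\Im F\ge h(x)-\frac{21\lambda}{h(x)}>\Big(4-\frac{21}{16}\Big)\lambda^{1/3}>2\lambda^{1/3},
\]
so that $b_j<1$ for every $j$, by \eqref{b small}. The function $y\mapsto\max_jb_j(x+iy)$ thus never takes the value $1$. It is continuous by \eqref{b}, so it stays below $1$, as claimed.

\subsubsection*{Step 4: Final conclusion}
For $x\in I$ and all $y>0$, \eqref{apriori} and \eqref{close} give
\[
|G-G_\omega|=|G|\,|G_\omega|\,|F-F_\omega|\le\frac{28\lambda}{h(x)} .
\]
By Stieltjes inversion, the measures $-\frac1\pi\Im(G-G_\omega)(x+iy)\,dx$ converge weakly to $\nu-\omega$ as $y\downarrow0$. Since $I$ is open, the variation of $\nu-\omega$ on $I$ satisfies
\[
|\nu-\omega|(I)\le\frac{28\lambda}\pi\int_{-2}^2\frac{dx}{h(x)}=56\lambda .
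\]
On $(-2,2)\setminus I$ we have $h(x)\le4\lambda^{1/3}$ and $2-|x|\le2h(x)^2\le32\lambda^{2/3}$. Hence $\omega(\R\setminus I)\le256\lambda/\pi\le82\lambda$. For every Borel set $A$ it follows that
\[
\omega(A)-\nu(A)\le\omega(\R\setminus I)+|\nu-\omega|(I)\le140\lambda .
\]
Applying this to the complement of $A$ bounds $\nu(A)-\omega(A)$ in the same way. This proves Theorem \ref{general}(b), and hence Theorem \ref{tv}. \qed

\end{document}
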